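\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\allowdisplaybreaks
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\lb}{\langle\ell\rangle}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname*{Res}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{definition}{Definition}

\begin{document}
\title{Petersson's problem for meromorphic automorphic forms of arbitrary real weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

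\begin{abstract}
Bringmann and Kane used Poincar\'e series to construct the meromorphic modular forms of even weight $\kappa\leq 0$ on $\Gamma_0(N)$ from their principal parts, with Hecke's trick in weight $0$. We give such a construction for every cofinite Fuchsian group, every real weight (including $1$), and every unitary multiplier system. We then show that Hecke's trick can be dispensed with in every weight $\kappa\neq1$. Ordered by distance from a center, the unregularized series converge locally uniformly, for every center if $|\kappa-1|>1/3$ and for almost every center otherwise. This range of weights is best possible: in weight $1$, on cocompact groups and on the modular group, the series diverge for every center.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The Riemann--Roch Theorem decides which principal parts belong to a meromorphic automorphic form, but it gives no formula for that form. Petersson \cite{Pe1,Pe2} found such formulas in negative weight, in terms of Poincar\'e series, and asked for an extension to weight $0$. Bringmann and Kane answered his question for $\Gamma_0(N)$ in Theorem 1.1 of \cite{BK}. To each choice of principal parts in even weight $\kappa\leq0$ they attached a polar harmonic Maass form, which is meromorphic exactly when the Riemann--Roch condition holds. In weight $0$ their series is defined by Hecke's trick, and its continuation rests on Weil's bound for Kloosterman sums. They raised the question of other groups. Here we remove the restrictions on the group, the weight, and the multiplier, and we show that Hecke's trick is needed in weight $1$ only.

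The series in question converge absolutely only for $|\kappa-1|>1$, and two methods have been used in the remaining range. The first is analytic continuation by spectral theory, which goes back to Selberg \cite{Se}, Niebur \cite{Ni}, Fay \cite{Fay}, and Hejhal \cite{He}. Bringmann, Jenkins, and Kane \cite{BJK} related Fay's series to polar harmonic Maass forms of negative even weight. Bringmann, Jorgenson, and Smajlovi\'c \cite{BJS} related a generating function of weight $0$ Poincar\'e series to the resolvent kernel, for cofinite groups with a cusp. Duke and Li \cite{DL} constructed weight $1$ harmonic Maass forms on congruence groups, with poles at the cusps.

The second method, begun by Rademacher \cite{Ra}, is to sum the series in a prescribed order. For poles at cusps, convergence was proven by Duncan and Frenkel \cite{DF} in weight $0$ for groups commensurable with $\SL_2(\Z)$, and by Cheng and Duncan in weights $1/2$ and $3/2$ for certain multipliers on $\Gamma_0(N)$. Their survey \cite{CD} describes the growing difficulty as the weight approaches $1$. Knopp \cite{Kn} and Pribitkin \cite{Pr} obtained related results for Fourier coefficients in small positive weight.

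We now fix notation. Let $\Gamma\subset\SL_2(\R)$ be a discrete group of finite covolume containing $-I$; it need not have cusps. Let $\kappa\in\R$ and let $\chi$ be a multiplier system of weight $\kappa$ with $|\chi|=1$. Thus, for $k\in\kappa+2\Z$,
$$
f|_kM(z):=\chi(M)^{-1}j(M,z)^{-k}f(Mz),\qquad j\left(\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right),z\right):=cz+d,
$$
is an action of $\Gamma/\{\pm I\}$. Let $\HH^*$ be the union of $\HH$ and the cusps, and let $\Gamma_\z$ be the stabilizer of $\z\in\HH^*$. For $\z\in\HH$ put $\omega_\z:=\#\Gamma_\z/2$ and $X_\z(z):=\frac{z-\z}{z-\overline\z}$. For a cusp $\z$ choose $M_\z\in\SL_2(\R)$ with $M_\z\Gamma_\z M_\z^{-1}=\pm\left(\begin{smallmatrix}1&\Z\\0&1\end{smallmatrix}\right)$. With $\operatorname{dist}$ the hyperbolic distance, define
$$
e^\z_{k,n}(z):=\begin{cases}(z-\overline\z)^{-k}X_\z^n(z),\\ j(M_\z,z)^{-k}e^{2\pi inM_\z z},\end{cases}
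\qquad
r_\z(z):=\begin{cases}\operatorname{dist}(z,\z)&\text{if }\z\in\HH\quad(n\in\Z),\\ -\log\im(M_\z z)&\text{if $\z$ is a cusp}\quad(n\in\R).\end{cases}
$$
Around $\z$, a meromorphic automorphic form $f$ of weight $\kappa$ has an expansion $\sum_na_{f,\z}(n)e^\z_{\kappa,n}$, over those $n$ for which $e^\z_{\kappa,n}$ is $\Gamma_\z$-invariant. A cusp is \emph{singular} if $n=0$ is among them. For such an $n$ we call $(\z,n)$ a \emph{polar pair} if $n<0$, or if $n=0$, $\z$ is a cusp, and $\kappa>1$. The terms belonging to polar pairs form the \emph{principal part} of $f$ at $\z$.

For a polar pair put $\varphi^\z_n:=We^\z_{\kappa,n}$. Here $W:=1$ if $\kappa\geq1$, while for $\kappa<1$ we use the customary incomplete beta and gamma factors
$$
W(z):=c\int_0^{1-|X_\z(z)|^2}v^{-\kappa}(1-v)^{|n|-1}dv\qquad\text{and}\qquad W(z):=c\int_0^{4\pi|n|\im(M_\z z)}v^{-\kappa}e^{-v}dv
$$
for $\z\in\HH$ and for cusps, respectively. The constant $c$ is chosen so that $W\to1$ at $\z$. For $\re(s)$ large, let
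\begin{equation}\label{eqn:Pdef}
\PP^\z_n(z,s):=\sum_{M\in\Gamma_\z\backslash\Gamma}\left(e^{-sr_\z}\varphi^\z_n\right)\big|_\kappa M(z).
\end{equation}
Finally, let $\mathcal A_{2-\kappa}$ be the space of square-integrable holomorphic forms of weight $2-\kappa$ and multiplier $\overline\chi$. It consists of the cusp forms if $\kappa\leq1$, and of all holomorphic forms if $\kappa>1$.

\begin{theorem}\label{thm:main}
Let $\Gamma$, $\kappa$, and $\chi$ be as above.
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item For every polar pair, \eqref{eqn:Pdef} continues analytically to $\re(s)>0$, and $\PP^\z_n(z):=\lim_{s\to0^+}\PP^\z_n(z,s)$ exists. It is a polar harmonic Maass form whose only nonzero principal part modulo $\Gamma$ is $e^\z_{\kappa,n}$.
\item Let $\z_1,\dots,\z_m\in\HH^*$ be inequivalent and let $b_d(n)$ be finitely many complex numbers indexed by polar pairs $(\z_d,n)$. The following are equivalent.
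\begin{enumerate}[label={\rm(\alph*)}]
\item There is a meromorphic automorphic form of weight $\kappa$ and multiplier $\chi$ with principal part $\sum_nb_d(n)e^{\z_d}_{\kappa,n}$ at each $\z_d$ and no others modulo $\Gamma$.
\item For every $g\in\mathcal A_{2-\kappa}$,
\begin{equation}\label{eqn:cond}
\frac1{2\pi i}\sum_{\z_d\notin\HH}\sum_nb_d(n)a_{g,\z_d}(-n)+\sum_{\z_d\in\HH}\frac1{2i\im(\z_d)\omega_{\z_d}}\sum_nb_d(n)a_{g,\z_d}(-n-1)=0.
\end{equation}
\item The function $F:=\sum_{d,n}b_d(n)\PP^{\z_d}_n$ is meromorphic, and hence is a form as in {\rm(a)}.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}[leftmargin=*]
\item The setting of \cite{BK} is $\Gamma=\Gamma_0(N)$, $\chi=1$, and $\kappa\in-2\N_0$. Note that we scale all cusps to width $1$.
\item The equivalence of (a) and (b) is classical, and for $\kappa\neq1$ the continuation follows the standard spectral method. For $\kappa=1$ the point $s=0$ lies at the edge of the continuous spectrum, and a further argument is required.
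\end{enumerate}
\end{remarks}

We next drop the factor $e^{-sr_\z}$ altogether. Fix a \emph{center} $z_0\in\HH$ and consider the finite sums
$$
S^\z_{n,R}(z):=\sum_{\substack{M\in\Gamma_\z\backslash\Gamma\\ r_\z(Mz_0)\leq R}}\varphi^\z_n\big|_\kappa M(z),\qquad F_R:=\sum_{d,n}b_d(n)S^{\z_d}_{n,R}.
$$
The order of summation does not depend on $z$. Convergence of $F_R$ is meant locally uniformly outside the orbits of the $\z_d$.

\begin{theorem}\label{thm:conv}
Suppose that $\kappa\neq1$. For each center there is a function $F_\infty$, which equals $F$ if $\kappa<1$ or if $F$ is meromorphic, such that the following hold.
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item If $|\kappa-1|>1/3$, then $F_R\to F_\infty$ as $R\to\infty$ for every center.
\item If $|\kappa-1|\leq1/3$, then $F_R\to F_\infty$ for all centers outside a set of Hausdorff dimension at most
$$
2-\frac{2|\kappa-1|}{1-|\kappa-1|}<2.
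$$
\item For every center, $F_R\to F_\infty$ as $R\to\infty$ outside a set of finite Lebesgue measure.
\end{enumerate}
The weight $1$ cannot be included:
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)},start=4]
\item If $\kappa=1$ and no cusp is singular, then for every polar pair and every center, the points $z$ at which $S^\z_{n,R}(z)$ converges have no accumulation point in $\HH$.
\end{enumerate}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}[leftmargin=*]
\item In particular, Petersson's weight $0$ problem is solved on every cofinite group by a convergent series. Proposition \ref{prop:rate} gives a rate. For $\kappa>1$ the $F_R$ are meromorphic, so they can tend to $F$ only if $F$ is meromorphic.
\item The hypothesis of (4) holds for all cocompact groups and all weight $1$ multipliers on $\SL_2(\Z)$. For the multiplier of the square of Dedekind's eta function we have $\mathcal A_1=\{0\}$, so divergence occurs even though \eqref{eqn:cond} holds.
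\item The threshold $1/3$ corresponds to Selberg's exponent $2/3$ in the hyperbolic circle problem. For that problem, Chatzakos and Dimakis \cite{ChD} recently proved square-root cancellation for almost all pairs of points on cocompact groups. See also Voskou \cite{Vo} for further almost everywhere bounds and Chamizo \cite{Ch} for mean squares. Parts (2) and (3) rest on twisted estimates of the same nature, which we prove directly.
\item We do not know whether the exceptional set in (2) is empty. By partial summation, this would improve on the exponent $2/3$ at every center for a twisted circle problem. We also do not decide convergence in weight $1$ when there is a singular cusp.
\end{enumerate}
\end{remarks}

Petersson's own building blocks were meromorphic, and for $\kappa<1$ the result can be put in this form as well. For $f$ of weight $\kappa$, define $f^*$ on the unit disc by $f^*(X_{z_0}(z)):=(z-\overline{z_0})^\kappa f(z)$. Write $[f^*]_p$ for the polar part of its Laurent expansion at $p$.

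\begin{corollary}\label{cor:ML}
Let $\kappa<1$ and let $f$ be a meromorphic automorphic form of weight $\kappa$ which is holomorphic at the cusps. There is a holomorphic form $g$ of the same weight and multiplier such that
$$
f^*=g^*+\lim_{\rho\to1^-}\sum_{|p|\leq\rho}[f^*]_p
$$
locally uniformly away from the poles. This holds for every center if $\kappa<2/3$, and for almost every center otherwise.
\end{corollary}

Thus an automorphic function in the disc which is finite at the cusps is, up to a constant, the sum of its polar parts in order of modulus.

Section \ref{sec:prelim} collects the background. In Section \ref{sec:cont} we place \eqref{eqn:Pdef} in a family of series $Z_\ell$ of weights $\kappa+2\ell$, continue these by Selberg's resolvent identity, and take the limit $s\to0^+$. In Section \ref{sec:prop} we bound the $Z_\ell$ in vertical strips, adapting an idea of Goldfeld and Sarnak \cite{GS}. The bounds are polynomial in $\ell$, which is what allows a single order of summation to serve for all $z$. Theorem \ref{thm:conv} is proven in Section \ref{sec:sums}, and Theorem \ref{thm:main} and Corollary \ref{cor:ML} in Section \ref{sec:pair}.

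\section{Preliminaries}\label{sec:prelim}

We write $z=x+iy$, $y_0=\im(z_0)$, $s=\sigma+it$, $d\mu=y^{-2}dx\,dy$, and
$$
\nu:=\frac{|\kappa-1|}2,\qquad k=\kappa+2\ell\quad(\ell\in\Z),\qquad\lb:=1+|\ell|.
$$
When a polar pair $(\z,n)$ is fixed, we omit it from $r_\z$, $\varphi_n^\z$, $\PP^\z_n$, and $S^\z_{n,R}$. Implied constants may depend on $\Gamma,\kappa,\chi,\z,n,z_0,\varepsilon$ and on the compact sets involved, but never on $\ell$.

\subsection{Polar harmonic Maass forms}
We use the operators
$$
R_k:=2i\frac\partial{\partial z}+\frac ky,\quad L_k:=-2iy^2\frac\partial{\partial\overline z},\quad\xi_k:=2iy^k\overline{\frac\partial{\partial\overline z}},\quad\Delta_k:=-R_{k-2}\circ L_k=-\xi_{2-k}\circ\xi_k.
$$

\begin{definition}
A \emph{polar harmonic Maass form} is a function $F$, real analytic outside a discrete subset of $\HH$, which is invariant under $|_\kappa$, is annihilated by $\Delta_\kappa$, and has a \emph{principal part} at every $\z\in\HH^*$. By this we mean a finite linear combination $P$ of the $e^\z_{\kappa,n}$ with $(\z,n)$ polar such that the following holds. If $\z\in\HH$, then $F-P$ is bounded near $\z$. If $\z$ is a cusp, then $j(M_\z,z)^\kappa(F-P)$ is bounded as $\im(M_\z z)\to\infty$, and tends to $0$ if $\kappa>1$.
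\end{definition}

This is slightly more restrictive than the definition in \cite{BK}.

\begin{lemma}\label{lem:seed}
The function $\xi_\kappa\varphi$ is holomorphic on $\HH$, so $\Delta_\kappa\varphi=0$. If $\z\in\HH$, then $\varphi-e^\z_{\kappa,n}$ is smooth at $\z$. If $\z$ is a cusp, then $\varphi-e^\z_{\kappa,n}$ and $\xi_\kappa\varphi$ decay exponentially there. For $r>0$,
\begin{equation}\label{eqn:size}
y^{\frac\kappa2}|\varphi|=A\left(e^{-r}\right)e^{-\left(\nu+\frac12\right)r},
\end{equation}
where $A$ is real analytic and positive on $[0,1)$.
\end{lemma}
\begin{proof}
For $\z\in\HH$ we have $|X_\z|=\tanh(r/2)$ and $1-|X_\z|^2=4y\im(\z)|z-\overline\z|^{-2}$. The case $\kappa\geq1$, in which $\nu+1/2=\kappa/2$, is now clear. For $\kappa<1$, differentiating $W$ shows that $\xi_\kappa\varphi$ is a constant multiple of $e^\z_{2-\kappa,-n-1}$ if $\z\in\HH$, and of $e^\z_{2-\kappa,-n}$ at a cusp. In the first case $1-W$ is $|X_\z|^{2|n|}$ times an analytic function of $|X_\z|^2$. In the second it is $O(Y^{-\kappa}e^{-4\pi|n|Y})$ as $Y=\im(M_\z z)\to\infty$. In both cases $W$ is $e^{-(1-\kappa)r}$ times a positive analytic function of $e^{-r}$, which gives \eqref{eqn:size}.
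\end{proof}

\subsection{Spectral theory}
Let $\mathcal L^2_k$ be the Hilbert space of $|_k$-invariant functions with inner product $(f,g):=\int_{\Gamma\backslash\HH}f\overline gy^kd\mu$. We use the following standard facts, valid for all real weights and unitary multipliers (see \cite{Ro}, Chapter 9 of \cite{He}, and Chapter 1 of \cite{Fi}).
\begin{enumerate}[leftmargin=*,label={(S\arabic*)}]
\item The operator $\Delta_k$ is essentially self-adjoint on the smooth functions with compact support modulo $\Gamma$. Its domain therefore consists of all $f\in\mathcal L^2_k$ with $\Delta_kf\in\mathcal L^2_k$, and there $(\Delta_kf,f)=\|L_kf\|^2=\|\xi_kf\|^2$.
\item The spectrum of $\Delta_k$ below $(k-1)^2/4$ consists of finitely many eigenvalues. If no cusp is singular, then $\Delta_k$ has compact resolvent.
\item We have $\Delta_k=L_k^*L_k$ and $\Delta_{k-2}+k-2=L_kL_k^*$, so these operators have the same nonzero spectrum.
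\item Let $k=1$. To each class $\mathfrak c$ of singular cusps belongs an Eisenstein series $E_{\mathfrak c}(z,t)$, holomorphic for $t$ near $\R$, with $\Delta_1E_{\mathfrak c}=t^2E_{\mathfrak c}$. Its expansion at any cusp is $c_1(t)y^{it}+c_2(t)y^{-it}$, with $c_1,c_2$ holomorphic, plus a term which decays exponentially, locally uniformly in $t$. For small $t_0>0$, the spectral projection of $\Delta_1$ onto $(0,t_0^2]$ is
$$
f\longmapsto\frac1{4\pi}\sum_{\mathfrak c}\int_{-t_0}^{t_0}\left(f,E_{\mathfrak c}(\cdot,t)\right)E_{\mathfrak c}(z,t)\,dt.
$$
\end{enumerate}
It is convenient to shift the Laplacians, setting
$$
D_\ell:=\Delta_{\kappa+2\ell}-\ell(\ell+\kappa-1),\qquad D_*:=\Delta_0+\nu^2-\tfrac14.
$$
The operator $D_*$ acts in weight $0$ with trivial multiplier. In statements which include the index $\ell=*$, we take $k=0$ and $\lb=1$. By (S2), each of these operators has finite spectrum below $\nu^2$. Applying (S3) repeatedly gives
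\begin{equation}\label{eqn:spec}
\operatorname{spec}(D_\ell)\subseteq\operatorname{spec}(\Delta_\kappa)\cup\{-j(j+\kappa-1):j\in\Z\}\qquad(\ell\in\Z).
\end{equation}

\subsection{Two estimates}

\begin{lemma}\label{lem:count}
We have $\#\{M\in\Gamma_\z\backslash\Gamma:r(Mz)\leq R\}\ll e^R$, uniformly for $z\in\HH$ and $R\geq0$.
\end{lemma}
\begin{proof}
For a suitable $c$, the sets $\{r\circ M\leq c\}$ are pairwise disjoint discs or horodiscs. If $r(Mz)\leq R$, then the corresponding set contains a disc of fixed radius within distance $R+O(1)$ of $z$. Comparing areas gives the claim.
\end{proof}

Let $B(z,\rho)$ be the hyperbolic disc of radius $\rho$ around $z$.

\begin{lemma}\label{lem:local}
Let $\ell\in\Z\cup\{*\}$ and $U\geq\lb$. Every $f$ in the domain of $D_\ell$ is continuous, and
$$
y^k|f(z)|^2\ll U^2\int_{B(z,1/U)}\left(|f(w)|^2+U^{-4}|D_\ell f(w)|^2\right)\im(w)^kd\mu(w).
$$
\end{lemma}
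\begin{proof}
We have $y^{k/2}D_\ell y^{-k/2}=-y^2(\partial_x^2+\partial_y^2)+iky\partial_x+\nu^2-\frac14$. This commutes with the real affine maps of $\HH$, so we may take $z=i$. Dilate the disc by $U$ and divide the operator by $U^2$. Since $|k|\ll U$, the result is uniformly elliptic with smooth, uniformly bounded coefficients on a disc of radius $\asymp1$. The interior $H^2$-estimate and the embedding $H^2\subset C^0$ finish the proof.
\end{proof}

\section{Poincar\'e series of real weight}\label{sec:cont}

In this section we prove Theorem \ref{thm:main} (1) in a more precise form. Fix a smooth $\eta:\R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. The sum
$$
\PP^\flat(z,s):=\sum_{M\in\Gamma_\z\backslash\Gamma}\left((1-\eta(r))e^{-sr}\varphi\right)\big|_\kappa M(z)
$$
is locally finite, and hence entire in $s$. For $\kappa\neq1$, let $\lambda_1$ be the infimum of the nonzero spectrum of $\Delta_\kappa$, which is positive by (S1) and (S2), and put
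$$
\delta:=\nu-\sqrt{\max\left(0,\nu^2-\lambda_1\right)}\in(0,\nu].
$$

\begin{theorem}\label{thm:cont}
Part {\rm(1)} of Theorem \ref{thm:main} holds, and for $\kappa\neq1$ the continuation extends to $\sigma>-\delta$. Moreover $\xi_\kappa\PP\in\mathcal A_{2-\kappa}$, and $(g,\xi_\kappa\PP)=(g,\xi_\kappa\PP^\flat(\cdot,0))$ for all $g\in\mathcal A_{2-\kappa}$.
\end{theorem}

\subsection{The series $Z_\ell$ and their meromorphic continuation}
Put
$$
\psi_\ell:=\frac{\varphi}{y^{\kappa/2}|\varphi|}\left(-2i\frac{\partial r}{\partial z}\right)^\ell.
$$
This function is $\Gamma_\z$-invariant of weight $k$, and $y^{k/2}|\psi_\ell|=1$. Computing $\partial r/\partial z$ shows that $\psi_\ell=f_\ell/H_\ell(r)$, where $f_\ell:=e^\z_{k,n-\ell}$ if $\z\in\HH$, $f_\ell:=e^\z_{k,n}$ if $\z$ is a cusp, and $H_\ell(r):=y^{k/2}|f_\ell|$. In these two cases, $p_\ell:=-H_\ell'/H_\ell$ and $q:=p_\ell-p_{\ell-1}$ are given by
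$$
p_\ell=\frac k2\tanh\frac r2-\frac{n-\ell}{\sinh r},\quad q=\coth r,\qquad\text{respectively}\qquad p_\ell=\frac k2-2\pi ne^{-r},\quad q=1.
$$

\begin{lemma}\label{lem:radial}
For a smooth function $h=h(r)$ we have
\begin{gather}
R_k(h\psi_\ell)=(-h'+p_\ell h)\psi_{\ell+1},\qquad L_k(h\psi_\ell)=(-h'-p_\ell h)\psi_{\ell-1},\label{eqn:RL}\\
D_\ell(h\psi_\ell)=(-h''-qh'+V_\ell h)\psi_\ell,\label{eqn:ODE}
\end{gather}
where $V_\ell:=p_{\ell-1}p_\ell-p_\ell'-\ell(\ell+\kappa-1)$. For $r\geq1$ we have $V_\ell=\nu^2-\frac14+O(\lb^2e^{-r})$.
\end{lemma}
\begin{proof}
For $L_k$, write $h\psi_\ell=(h/H_\ell)f_\ell$ and use that $f_\ell$ is holomorphic. For $R_k=2iy^{-k}\partial_zy^k$, write $h\psi_\ell=y^{-k}hH_\ell/\overline{f_\ell}$ instead. Composing the two formulas gives \eqref{eqn:ODE}. The estimate follows from $\frac k2(\frac k2-1)-\ell(\ell+\kappa-1)=\nu^2-\frac14$.
\end{proof}

Formula \eqref{eqn:ODE} also holds for $\ell=*$, with $\psi_*:=1$ and $V_*:=\nu^2-\frac14$. With $a(r):=\eta(r)A(e^{-r})$, define
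$$
Z_\ell(z,s):=\sum_{M\in\Gamma_\z\backslash\Gamma}\left(a(r)e^{-\left(s+\nu+\frac12\right)r}\psi_\ell\right)\Big|_kM(z)\qquad(\ell\in\Z\cup\{*\}).
$$
By Lemma \ref{lem:count}, this converges absolutely for $\sigma>1/2-\nu$, and there $y^{k/2}Z_\ell$ is bounded on $\HH$. By \eqref{eqn:size},
\begin{equation}\label{eqn:split}
\PP(z,s)=\PP^\flat(z,s)+Z_0(z,s).
\end{equation}

\begin{lemma}\label{lem:resolvent}
The function $Q_\ell:=(D_\ell+s(s+2\nu))Z_\ell$ is given by a Poincar\'e series which converges absolutely for $\sigma>-\nu-1/2$. For $\sigma\geq\varepsilon-\nu-1/2$ we have $y^{k/2}Q_\ell\ll|s|+\lb^2$ on $\HH$. The formula
\begin{equation}\label{eqn:res}
Z_\ell=\left(D_\ell+s(s+2\nu)\right)^{-1}Q_\ell
\end{equation}
continues $Z_\ell$ meromorphically to $\sigma>-\nu$, with values in the domain of $D_\ell$ (in the graph norm). All of its poles there are real and simple.
\end{lemma}
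\begin{proof}
Put $w:=s+\nu+1/2$. By \eqref{eqn:ODE}, $Q_\ell$ is the Poincar\'e series of
$$
\left(-a''+(2w-q)a'+(q-1)wa+\left(V_\ell-\nu^2+\tfrac14\right)a\right)e^{-wr}\psi_\ell.
$$
The first factor vanishes for $r\leq1$ and is $O((|s|+\lb^2)e^{-r})$, so Lemma \ref{lem:count} gives the assertions about $Q_\ell$. For $\sigma>1/2-\nu$, both $Z_\ell$ and $Q_\ell$ lie in $\mathcal L^2_k$, and (S1) yields \eqref{eqn:res} for nonreal $s$. Finally, $s\mapsto-s(s+2\nu)=\nu^2-(s+\nu)^2$ maps $\sigma>-\nu$ biholomorphically onto $\C\setminus[\nu^2,\infty)$, where the resolvent of $D_\ell$ has only finitely many poles, all real and simple.
\end{proof}

By Lemma \ref{lem:local}, the continuation also holds locally uniformly in $z$.

\subsection{The limit $s\to0^+$}

\begin{lemma}\label{lem:limit}
The function $Z_0$ is holomorphic for $\sigma>0$, and for $\sigma>-\delta$ if $\kappa\neq1$. As $s\to0^+$, it converges locally uniformly to a function $Z$ with the following properties.
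\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item We have $\Delta_\kappa Z=Q_0(\cdot,0)$.
\item The function $\xi_\kappa Z$ is square-integrable and orthogonal to $\mathcal A_{2-\kappa}$.
\item If $\kappa\neq1$, then $Z\in\mathcal L^2_\kappa$. If $\kappa=1$, then $Z$ is the sum of an element of $\mathcal L^2_1$ and a function of polynomial growth at the cusps.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g$ be a holomorphic form of weight $\kappa$ and multiplier $\chi$, cuspidal if $\kappa>1$. Then $y^{\kappa/2}|g|$ is integrable over $\Gamma\backslash\HH$, so we may unfold $(Q_0,g)$. The expansion of $g$ at $\z$ has no term of index $n$, so the integral over each level set of $r$ vanishes. Hence
\begin{equation}\label{eqn:orth}
(Q_0(\cdot,s),g)=0.
\end{equation}
In particular, $Q_0$ is orthogonal to the kernel of $\Delta_\kappa$. We also note that $\xi_\kappa f$ is orthogonal to $\mathcal A_{2-\kappa}$ for every $f$ in the domain of $\Delta_\kappa$. This is Stokes' Theorem if $f$ is smooth with compact support modulo $\Gamma$, and follows from (S1) in general.

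If $\kappa\neq1$, then $\Delta_\kappa$ has spectrum in $[\lambda_1,\infty)$ on the orthogonal complement of its kernel. Thus \eqref{eqn:res} is holomorphic for $\sigma>-\delta$, and all claims follow.

Now let $\kappa=1$. Since $\Delta_1\geq0$, the function $Z_0=(\Delta_1+s^2)^{-1}Q_0$ is holomorphic for $\sigma>0$. Choose $t_0\leq1/8$ small and split $Z_0=Z'+Z''$ according to the spectral intervals $(0,t_0^2]$ and $(t_0^2,\infty)$. The part $Z''$ is holomorphic at $s=0$ in the graph norm.

To treat $Z'$, we claim that $E:=E_{\mathfrak c}(\cdot,0)$ is a holomorphic form. By (S4), it is annihilated by $\Delta_1$ and is exponentially close to a constant at each cusp. Hence $g:=\xi_1E$ is a cusp form, and Stokes' Theorem gives $(g,g)=-\int_{\Gamma\backslash\HH}d(gE\,dz)=0$. This proves the claim.

Since $y^{1/2}Q_0$ is bounded, the function $(Q_0(\cdot,s),E_{\mathfrak c}(\cdot,\overline t))$ is holomorphic for $|s|,|t|\leq2t_0$, where for the moment $t$ is an independent complex variable. By the claim and \eqref{eqn:orth}, it vanishes at $t=0$, so it equals $tc_{\mathfrak c}(s,t)$ with $c_{\mathfrak c}$ holomorphic. Put $\Psi(z,s,t):=\frac1{4\pi}\sum_{\mathfrak c}c_{\mathfrak c}(s,t)E_{\mathfrak c}(z,t)$. As $t/(t^2+s^2)$ is odd, we obtain, for small $s>0$,
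$$
Z'(z,s)=\int_{-t_0}^{t_0}\frac{t\Psi(z,s,t)}{t^2+s^2}dt=\int_{-t_0}^{t_0}\frac{t^2}{t^2+s^2}\cdot\frac{\Psi(z,s,t)-\Psi(z,s,0)}t\,dt.
$$
By Cauchy's estimates, the last quotient is locally bounded in $z$ and is $O(y^{1/4})$ at the cusps, uniformly in $s$ and $t$. Hence the limit exists and satisfies (3). Passing to the limit in $(\Delta_1+s^2)Z_0=Q_0$, in the sense of distributions, gives (1). Finally,
$$
\left\|\xi_1Z'(\cdot,s)\right\|^2=\frac1{4\pi}\sum_{\mathfrak c}\int_{-t_0}^{t_0}\frac{t^4|c_{\mathfrak c}(s,t)|^2}{(t^2+s^2)^2}dt\ll1.
$$
Therefore $\xi_1Z$ is the weak $L^2$-limit of $\xi_1Z_0(\cdot,s)$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
By \eqref{eqn:split} and Lemma \ref{lem:limit}, the continuation and the limit $\PP=\PP^\flat(\cdot,0)+Z$ exist. Since $\Delta_\kappa\varphi=0$, the function $Q_0(\cdot,0)=\sum_M\Delta_\kappa(\eta(r)\varphi)|_\kappa M$ is a locally finite sum of smooth functions, and it equals $-\Delta_\kappa\PP^\flat(\cdot,0)$ outside $\Gamma\z$. Thus $Z$ is smooth and $\Delta_\kappa\PP=0$. By Lemma \ref{lem:seed}, $\PP$ has the stated principal parts in $\HH$. The function $\xi_\kappa\PP$ is holomorphic on $\HH$, and it is square-integrable by Lemmas \ref{lem:seed} and \ref{lem:limit} (2). Hence it lies in $\mathcal A_{2-\kappa}$, and the identity of inner products follows from Lemma \ref{lem:limit} (2).

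It remains to consider a cusp. There the difference between $\PP$ and its asserted principal part is annihilated by $\Delta_\kappa$ and is exponentially close to $Z$. Each of its nonconstant Fourier terms grows or decays exponentially, and growth is excluded by Lemma \ref{lem:limit} (3). Its constant term is $c_1+c_2y^{1-\kappa}$, or $c_1+c_2\log y$ if $\kappa=1$. If $\kappa\leq1$, then $c_2=0$ because $\xi_\kappa\PP$ is a cusp form. If $\kappa>1$, then $c_1=0$ because $Z\in\mathcal L^2_\kappa$.
\end{proof}

\section{Properties of $Z_\ell$}\label{sec:prop}

Throughout this section we assume that $0\leq\kappa\leq2$.

\subsection{Poles}
For $\kappa\neq1$, let $\Omega:=\{\sigma>-\nu\}\setminus(-\nu,-\delta]$.

\begin{lemma}\label{lem:poles}
Let $\kappa\neq1$ and $\ell\in\Z$. Then $Z_\ell$ is holomorphic in $\Omega$, except possibly for a simple pole at $s=0$ if $\kappa>1$ and $\ell<0$. Moreover, $sy^\ell Z_\ell(z,s)\ll\lb^3$ locally uniformly in $\HH\times\Omega$.
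\end{lemma}
\begin{proof}
By \eqref{eqn:spec} and \eqref{eqn:res}, a pole in $\Omega$ satisfies $(s+\nu)^2=(j+\frac{\kappa-1}2)^2$ for some $j\in\Z$, so it lies in $\N_0\cup(\N-2\nu)$. The nonzero points of this set lie in the half-plane of absolute convergence. On a compact subset of $\Omega$ avoiding the set, the resolvents are bounded uniformly in $\ell$, so $\|Z_\ell\|+\|D_\ell Z_\ell\|\ll\lb^2$. Lemma \ref{lem:local} with $U=\lb$ and the maximum principle now give the bound.

By \eqref{eqn:RL}, the differences
$$
R_kZ_\ell-\left(s+\nu+\tfrac12+\tfrac k2\right)Z_{\ell+1}\qquad\text{and}\qquad L_kZ_\ell-\left(s+\nu+\tfrac12-\tfrac k2\right)Z_{\ell-1}
$$
are Poincar\'e series which converge absolutely for $\sigma>-\nu-1/2$. At $s=0$, the first factor in parentheses is positive for $\ell\geq0$. If $\kappa<1$, then the second equals $1-\kappa-\ell$, which is positive for $\ell\leq0$. Since $Z_0$ is holomorphic at $s=0$, induction finishes the proof.
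\end{proof}

\subsection{Growth in vertical strips}
We control all of the $Z_\ell$ at once by means of
$$
\mathcal M(z,s):=|Z_*(z,s)|+\sum_{\ell\in\Z}\lb^{-5}y^\ell|Z_\ell(z,s)|.
$$

\begin{proposition}\label{prop:growth}
Let $\varepsilon-\nu\leq\sigma\leq1$ and $|t|,T\geq1$, and let $z$ lie in a compact set.
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item We have $\mathcal M(z,s)\ll|t|$.
\item We have $\int_{T\leq|t|\leq2T}\mathcal M(z,\sigma+it)^2dt\ll T^2$.
\item If $0<\alpha\leq2$ and $\mathfrak m$ is a compactly supported measure on $\HH$ with $\mathfrak m(B(w,\rho))\ll\rho^\alpha$ for all $w$ and $\rho\leq1$, then $\int\mathcal M(z,s)^2d\mathfrak m(z)\ll_{\mathfrak m}|t|^{2-\alpha}$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Minkowski's inequality, it suffices to prove each bound for $\lb^{-3}y^{k/2}|Z_\ell|$, uniformly in $\ell\in\Z\cup\{*\}$. As $D_\ell$ is self-adjoint and $|\im(s(s+2\nu))|\geq2\varepsilon|t|$, Lemma \ref{lem:resolvent} gives
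$$
\|Z_\ell\|\ll\lb^2,\qquad\|D_\ell Z_\ell\|\ll\lb^2t^2.
$$
Lemma \ref{lem:local} with $U=\lb|t|$ yields (1). Integrating the same inequality against $\mathfrak m$ and using Fubini's Theorem gives $\int y^k|Z_\ell|^2d\mathfrak m\ll U^{2-\alpha}\lb^4$, and hence (3).

For (2), take $U=\lb T$. Lemma \ref{lem:local} gives $y^{k/2}|f(z)|\ll U^{-1}\|(D_\ell+iU^2)f\|$ on the domain of $D_\ell$. Hence there is $v\in\mathcal L^2_k$ with $\|v\|\ll U^{-1}$ such that $y^{k/2}f(z)=((D_\ell+iU^2)f,v)$ for all such $f$. If $\mu_v$ is the spectral measure of $v$, then \eqref{eqn:res} implies that
$$
y^k|Z_\ell(z,s)|^2\leq\|Q_\ell\|^2\int_\R\frac{\lambda^2+U^4}{|\lambda+s(s+2\nu)|^2}d\mu_v(\lambda).
$$
For $T\leq|t|\leq2T$, the integrand is
$$
\ll1+\frac{U^4}{(\lambda'-t^2)^2+T^2},\qquad\lambda':=\lambda+\sigma(\sigma+2\nu).
$$
Its integral over these $t$ is $O(U^4T^{-2})$, uniformly in $\lambda$. Since $\|Q_\ell\|\ll\lb^2T$ and $\mu_v(\R)\ll U^{-2}$, we obtain $\int y^k|Z_\ell|^2dt\ll\lb^6T^2$.
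\end{proof}

\subsection{Expansion around the center}
The sums $S_R(z)$ are the partial sums, at $s=0$, of the Dirichlet series
$$
\mathcal H(z,s)=\mathcal H^\z_n(z,s):=\sum_{M\in\Gamma_\z\backslash\Gamma}e^{-sr_M}\,\varphi|_\kappa M(z),\qquad r_M:=r(Mz_0).
$$
We express both $\mathcal H$ and $\PP$ through the values $Z_\ell(z_0,s)$. For $|X|<1$ and $|\theta|=1$, define $G$ and $G_\ell$ by
$$
G(X,s):=(1-X)^{-\kappa}\left(\frac{1-|X|^2}{|1-X|^2}\right)^{s+\max(0,1-\kappa)},\qquad G(\theta X,s)=\sum_{\ell\in\Z}G_\ell(X,s)\theta^\ell.
$$
The $G_\ell$ are entire in $s$, satisfy $G_\ell(\theta X,s)=\theta^\ell G_\ell(X,s)$, and decay faster than any power of $\lb$, locally uniformly in $(X,s)$. If $\kappa\geq1$, then $G_\ell(X,0)=0$ for $\ell<0$. From now on, $X:=X_{z_0}(z)$.

\begin{lemma}\label{lem:center}
For $z\notin\Gamma\z$ and $\sigma>1/2-\nu$,
\begin{align}
\PP(z,s)&=(1-X)^\kappa\sum_{\ell\in\Z}G_\ell(X,s)y_0^\ell Z_\ell(z_0,s)+\mathcal R_1(z,s),\label{eqn:Pexp}\\
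\mathcal H(z,s)&=(1-X)^\kappa\sum_{\ell\in\Z}G_\ell(X,0)y_0^\ell Z_\ell(z_0,s)+\mathcal R_2(z,s).\label{eqn:Hexp}
\end{align}
Here $\mathcal R_1$ and $\mathcal R_2$ are holomorphic for $\sigma>-\nu-1/2$ and agree at $s=0$. The function $\mathcal R_2$ is bounded for $-\nu\leq\sigma\leq1$, locally uniformly in $z$, and is holomorphic in $z$ if $\kappa\geq1$.
\end{lemma}
\begin{proof}
Put $\theta_M:=-2iy_0\partial_z(r\circ M)(z_0)$, a number of modulus $1$ whenever $r_M>0$, so that
$$
y_0^\ell Z_\ell(z_0,s)=\sum_M\eta(r_M)e^{-sr_M}\theta_M^\ell\,\varphi|_\kappa M(z_0).
$$
We claim that, as $r_M\to\infty$ with $(z,s)$ in a compact set,
\begin{equation}\label{eqn:compare}
\left(e^{-sr}\varphi\right)\big|_\kappa M(z)=e^{-sr_M}\varphi|_\kappa M(z_0)\left((1-X)^\kappa G(\theta_MX,s)+O\left(e^{-r_M}\right)\right).
\end{equation}
Let $\tau:=M^{-1}\z$ and $p:=X_{z_0}(\tau)$. If $\tau\in\HH$, put $u:=1-|X_\tau|^2$ and $Y:=X_\tau^n$. Otherwise put $u(z):=\im(M_\z Mz)$ and $Y(z):=e^{2\pi inM_\z Mz}$. Up to a factor independent of $z$, the left-hand side of \eqref{eqn:compare} is
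$$
(z-\overline\tau)^{-\kappa}u(z)^{s+\max(0,1-\kappa)}Y(z)\left(1+O\left(e^{-r_M}\right)\right),
$$
where the first factor is omitted if $\tau=\infty$. We have the elementary identities
$$
\frac{z-\overline\tau}{z_0-\overline\tau}=\frac{1-\overline pX}{1-X},\qquad\frac{u(z)}{u(z_0)}=\frac{1-|X|^2}{|1-\overline pX|^2}.
$$
Since $r\circ M$ is a decreasing function of $u$, differentiating the second identity at $z_0$ shows that $\overline p=|p|\theta_M=\theta_M+O(e^{-r_M})$. Moreover, the image of our compact set under $X_\tau$, respectively $M_\z M$, has Euclidean diameter $O(e^{-r_M})$, so $Y(z)/Y(z_0)=1+O(e^{-r_M})$. This proves \eqref{eqn:compare}.

Summing \eqref{eqn:compare} over $M$ gives \eqref{eqn:Pexp}. Multiplying its case $s=0$ by $e^{-sr_M}$ and summing gives \eqref{eqn:Hexp}. In both cases all but finitely many terms of the remainder are $O(e^{-(\sigma+\nu+3/2)r_M})$, and the two remainders agree termwise at $s=0$. Lemma \ref{lem:count} gives their remaining properties.
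\end{proof}

\begin{proposition}\label{prop:Finf}
Let $\kappa\neq1$. Then $\mathcal H(z,s)$ is holomorphic in $\Omega$, and $\mathcal H(z,s)\ll1+\mathcal M(z_0,s)$ for $-\nu<\sigma\leq1$ and $|t|\geq1$, locally uniformly in $z\notin\Gamma\z$. The function
$$
F_\infty(z):=\sum_{d,n}b_d(n)\mathcal H^{\z_d}_n(z,0)
$$
equals $F$ if $\kappa<1$ or if $F$ is meromorphic.
\end{proposition}
\begin{proof}
The first assertions follow from \eqref{eqn:Hexp} and Lemma \ref{lem:poles}, because $G_\ell(X,0)=0$ whenever $Z_\ell$ can have a pole at $0$. Subtracting \eqref{eqn:Hexp} from \eqref{eqn:Pexp} and letting $s\to0$, we obtain
$$
(1-X)^{-\kappa}\left(\PP(z)-\mathcal H(z,0)\right)=\sum_{\ell<0}\frac{\partial G_\ell}{\partial s}(X,0)\,y_0^\ell\Res_{s=0}Z_\ell(z_0,s).
$$
If $\kappa<1$, then this vanishes. If $\kappa>1$, then it shows that $(1-X)^{-\kappa}(F-F_\infty)$ is continuous on the unit disc and has only negative Fourier modes on each circle around $0$. If $F$ is meromorphic, then this function is also holomorphic outside a discrete set, by \eqref{eqn:Hexp}. It is therefore holomorphic in the disc, and all of its Taylor coefficients vanish.
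\end{proof}

\section{Partial sums and the proof of Theorem \ref{thm:conv}}\label{sec:sums}

For $|\kappa-1|>1$, the series \eqref{eqn:Pdef} converges absolutely at $s=0$, and Theorem \ref{thm:conv} holds with $F_\infty=F$. We hence continue to assume that $0\leq\kappa\leq2$.

\subsection{Convergence for $\kappa\neq1$}
For $0<\beta<1$, let $\mathcal E_\beta$ be the Borel set of $z_0\in\HH$ such that, for some rational $\varepsilon\in(0,\delta)$,
$$
\int_{|t|\geq1}\mathcal M(z_0,\varepsilon-\nu+it)\,|t|^{-1-\beta}dt=\infty.
$$

\begin{lemma}\label{lem:dim}
The set $\mathcal E_\beta$ has Hausdorff dimension at most $2-2\beta$, and it is empty if $\beta>1/2$.
\end{lemma}
\begin{proof}
Proposition \ref{prop:growth} (2) and the Cauchy--Schwarz inequality give $\int_{T\leq|t|\leq2T}\mathcal M\,dt\ll T^{3/2}$, which proves the second claim. Suppose that $\dim\mathcal E_\beta>\alpha>2-2\beta$. By Frostman's Lemma (Theorem 8.8 of \cite{Ma}), a compact subset of $\mathcal E_\beta$ carries a nonzero measure $\mathfrak m$ as in Proposition \ref{prop:growth} (3). For each $\varepsilon$, the integral above has $\mathfrak m$-integral $\ll\int_1^\infty t^{-\alpha/2-\beta}dt<\infty$. Hence $\mathfrak m(\mathcal E_\beta)=0$, a contradiction.
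\end{proof}

\begin{proposition}\label{prop:rate}
If $z_0\notin\mathcal E_\beta$, then for every $\varepsilon>0$ we have, locally uniformly in $z\notin\Gamma\z$ as $R\to\infty$,
$$
S_R(z)-\mathcal H(z,0)\ll_\beta e^{(\varepsilon-\delta)R}+e^{\left(\varepsilon-\nu+\frac\beta{2+2\beta}\right)R}.
$$
\end{proposition}
\begin{proof}
We may assume that $\varepsilon<\delta$ is rational. For $0<h\leq1$, Perron's formula gives
$$
S_{R,h}(z):=\frac1h\int_R^{R+h}S_\rho(z)d\rho=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\mathcal H(z,s)e^{sR}K_h(s)ds,\qquad K_h(s):=\frac{e^{sh}-1}{hs^2}.
$$
For bounded $\sigma$ we have $K_h(s)\ll\min(|s|^{-1},h^{-1}|s|^{-2})\leq h^{-\beta}|s|^{-1-\beta}$. Let $\mathcal C(c)$ be the path consisting of the two rays $\sigma=\varepsilon-\nu$, $|t|\geq1$, joined by line segments through $c-i$ and $c+i$. By Propositions \ref{prop:growth} (1) and \ref{prop:Finf}, we may move the integral to $\mathcal C(\varepsilon-\delta)$, crossing only the pole of $K_h$ at $0$. Since $z_0\notin\mathcal E_\beta$,
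\begin{equation}\label{eqn:smooth}
S_{R,h}(z)-\mathcal H(z,0)\ll e^{(\varepsilon-\delta)R}+h^{-\beta}e^{(\varepsilon-\nu)R}.
\end{equation}

To remove the smoothing we use $Z_*$. For large $R$, \eqref{eqn:size} and \eqref{eqn:compare} give
\begin{align*}
|S_R(z)-S_{R,h}(z)|&\ll\sum_Ma(r_M)e^{-\left(\nu+\frac12\right)r_M}\max\left(0,1-\frac{|r_M-R|}{2h}\right)\\
&=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}Z_*(z_0,s)e^{sR}\frac{\left(e^{sh}-e^{-sh}\right)^2}{2hs^2}ds.
\end{align*}
The last factor is $\ll\min(h,h^{-1}|s|^{-2})\leq h^{-\beta}|s|^{-1-\beta}$. We move this integral to $\mathcal C(1/2-\nu+\varepsilon)$, which crosses no pole, and obtain
\begin{equation}\label{eqn:unsmooth}
S_R(z)-S_{R,h}(z)\ll\left(he^{\frac R2}+h^{-\beta}\right)e^{(\varepsilon-\nu)R}.
\end{equation}
The choice $h=e^{-R/(2+2\beta)}$ in \eqref{eqn:smooth} and \eqref{eqn:unsmooth} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv} {\rm(1)--(3)}]
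By Proposition \ref{prop:Finf}, it suffices to show that $S_R\to\mathcal H(\cdot,0)$ for a single polar pair. By Proposition \ref{prop:rate}, this holds if $z_0\notin\mathcal E_\beta$ for some $\beta$ with $\beta/(2+2\beta)<\nu$. If $\nu>1/6$, then we may take $\beta>1/2$, and Lemma \ref{lem:dim} gives (1). If $\nu\leq1/6$, then we may take any $\beta<2\nu/(1-2\nu)$, and Lemma \ref{lem:dim} gives (2).

For (3), let $N\in\N$, $R\in[N,N+1]$, and $h=e^{-2N}$. By Lemma \ref{lem:count}, $S_R=S_{R,h}$ unless $R$ lies in a set of measure $O(e^{-N})$. Move the integral for $S_{R,h}$ to $\mathcal C(\varepsilon-\delta)$ as above, and insert \eqref{eqn:Hexp} on the two rays. Since $\int_{|t|\geq1}|K_h|dt\ll N$, this gives
$$
S_{R,h}(z)-\mathcal H(z,0)\ll e^{(\varepsilon-\delta)R}+(N+I(R))e^{(\varepsilon-\nu)R},
$$
where, with $s=\varepsilon-\nu+it$,
$$
I(R):=\sum_{\ell\in\Z}\lb^{-7}\left|\int_{|t|\geq1}y_0^\ell Z_\ell(z_0,s)K_h(s)e^{itR}dt\right|.
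$$
By Minkowski's inequality, Plancherel's Theorem, and Proposition \ref{prop:growth} (2),
$$
\int_N^{N+1}I(R)^2dR\ll\int_{|t|\geq1}\mathcal M(z_0,s)^2|K_h(s)|^2dt\ll\sum_{j\geq0}\min\left(1,\left(2^jh\right)^{-2}\right)\ll N.
$$
Thus $I(R)\leq N^2$ outside a set of measure $O(N^{-3})$. The exceptional sets do not depend on $z$, and their measures are summable over $N$.
\end{proof}

\subsection{Divergence in weight $1$}
Assume that $\kappa=1$ and that no cusp is singular. By (S2), formula \eqref{eqn:res} continues $Z_\ell$ meromorphically to $\sigma>-1/2$. Let $\mathcal T$ be the set of $t>0$ with $t^2\in\operatorname{spec}(\Delta_1)$. At $s=it$ with $t\in\mathcal T$, each $Z_\ell$ has at most a simple pole.

\begin{lemma}\label{lem:vanish}
Let $\ell\geq0$, and suppose that $\Res_{s=it}Z_\ell(z_0,s)=0$ for all $t\in\mathcal T$. Then $P_h:=\sum_M(h(r)\psi_\ell)|_kM$ vanishes at $z_0$ for every $h\in C_c^\infty((1,\infty))$.
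\end{lemma}
\begin{proof}
For $u$ of weight $k$, let $u^\natural(r)$ be the mean of $y^ku\overline{\psi_\ell}$ over the circle or closed horocycle of level $r$. Then $u^\natural\psi_\ell$ is one term of the elliptic or Fourier expansion of $u$ at $\z$, and passing to this term commutes with $L_k$ and $D_\ell$. Unfolding gives $(P_h,u)=\int h\overline{u^\natural}\,dV$, where $dV$ is a positive multiple of $\sinh r\,dr$ or of $e^rdr$. Let $u\in\mathcal L^2_k$ satisfy $D_\ell u=\lambda u$. Then $u^\natural$ is square-integrable for $dV$ near $\z$.

Suppose first that $\lambda\leq0$. We claim that $u^\natural=0$. Let $u_j$ be the function of weight $1+2j$ obtained by lowering $u_\ell:=u$ repeatedly. By (S1) and (S3), it is square-integrable and satisfies $D_ju_j=\lambda u_j$, and $\|u_{-1}\|^2=\lambda\|u_0\|^2\leq0$. If $u^\natural\neq0$, then there is therefore a $j$ with $0\leq j\leq\ell$, $u_j^\natural\neq0$, and $u_{j-1}^\natural=0$. By \eqref{eqn:RL}, $u_j^\natural$ is a multiple of $H_j$. As $n<0$, the function $H_j$ is not square-integrable near $\z$. This proves the claim.

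If $\lambda>0$, then $\lambda=t^2$ with $t\in\mathcal T$, by \eqref{eqn:spec}. By \eqref{eqn:ODE}, $u^\natural$ solves the real equation $-g''-qg'+V_\ell g=t^2g$. Its solutions which are square-integrable near $\z$ form a line. Indeed, for $\z\in\HH$ the exponents at $r=0$ are the nonzero integers $\pm(n-\ell)$, and for a cusp it is Whittaker's equation in $4\pi|n|e^{-r}$. Let $g_t$ be a real solution spanning this line. In the variable $e^{-r}$, the equation has a regular singular point at $0$ with exponents $1/2\pm it$. Hence, for some $C\neq0$,
\begin{equation}\label{eqn:gt}
g_t(r)=e^{-\frac r2}\left(Ce^{itr}+\overline Ce^{-itr}+O\left(e^{-r}\right)\right)\qquad(r\to\infty).
\end{equation}
Write $u^\natural=c(u)g_t$ and put $v_t:=\sum_u\overline{c(u)}u$, where $u$ runs through an orthonormal basis of the $t^2$-eigenspace. The projections of $P_h$ and of $Z_\ell$ (for $\sigma>1/2$) to this eigenspace are
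$$
v_t\int hg_t\,dV\qquad\text{and}\qquad v_t\int a(r)e^{-\left(s+\frac12\right)r}g_t\,dV.
$$
By \eqref{eqn:gt}, the continuation of the last integral has a simple pole at $s=it$. The remaining part of $Z_\ell$ is holomorphic there, so our hypothesis gives $v_t(z_0)=0$.

Thus the projection of $P_h$ to each eigenspace vanishes at $z_0$. The spectral expansion of $P_h$ converges in the graph norm, and hence pointwise by Lemma \ref{lem:local}. Therefore $P_h(z_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv} {\rm(4)}]
Let $t\in\mathcal T$. As in the proof of Lemma \ref{lem:poles}, \eqref{eqn:spec} gives $y_0^\ell Z_\ell(z_0,s)\ll\lb^3$ on a small circle around $it$ which does not depend on $\ell$. Since $G(X,0)=(1-X)^{-1}$, it follows from \eqref{eqn:Hexp} that
$$
\Phi_t(z):=\Res_{s=it}\mathcal H(z,s)=(1-X)\sum_{\ell\geq0}X^\ell y_0^\ell\Res_{s=it}Z_\ell(z_0,s),
$$
and that $\Phi_t$ is holomorphic on $\HH$. Suppose that $S_R(z)$ has a limit $S$. Then, for $\sigma>0$,
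$$
\mathcal H(z,s)=S+s\int_\R\left(S_R(z)-S\cdot1_{R>0}\right)e^{-sR}dR,
$$
and this is $o(1/\sigma)$ as $s=\sigma+it\to it$. Hence $\Phi_t(z)=0$.

If such points $z$ accumulate in $\HH$, then every $\Phi_t$ vanishes identically, so Lemma \ref{lem:vanish} applies for all $\ell\geq0$. Choose a value $\rho>1$ taken by the $r_M$, and choose $h$ with $h(\rho)=1$ which vanishes at all their other values. We obtain
$$
\sum_{M:\,r_M=\rho}\theta_M^\ell\,\psi_0|_1M(z_0)=0\qquad\text{for all }\ell\geq0.
$$
The finitely many points $X_{z_0}(M^{-1}\z)$ occurring here are distinct and have the same modulus, so the $\theta_M$ are distinct. Vandermonde's determinant now forces $\psi_0|_1M(z_0)=0$, which is false.
\end{proof}

\section{The pairing with holomorphic forms and the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:ML}}\label{sec:pair}

As in \cite{BK}, we detect meromorphicity with the pairing of Bruinier and Funke \cite{BF}.

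\begin{proposition}\label{prop:pair}
For $g\in\mathcal A_{2-\kappa}$, the product $(g,\xi_\kappa F)$ equals $2\pi i$ times the left-hand side of \eqref{eqn:cond}.
\end{proposition}
\begin{proof}
It suffices to treat $F=\PP^\z_n$. By Theorem \ref{thm:cont} and unfolding,
$$
(g,\xi_\kappa\PP)=\int_{\Gamma_\z\backslash\HH}g\,\overline{\xi_\kappa((1-\eta(r))\varphi)}\,y^{2-\kappa}d\mu=-\int_{\Gamma_\z\backslash\HH}d\left((1-\eta(r))\varphi g\,dz\right).
$$
By Stokes' Theorem, this is the limit of the integral of $\varphi g\,dz$ over a level set of $r$ in $\Gamma_\z\backslash\HH$, positively oriented around $\z$, as it shrinks to $\z$. By Lemma \ref{lem:seed}, we may replace $\varphi$ by $e^\z_{\kappa,n}$. At a cusp we obtain $a_{g,\z}(-n)$. For $\z\in\HH$, we use $dX_\z=2i\im(\z)(z-\overline\z)^{-2}dz$ and obtain $\pi a_{g,\z}(-n-1)/(\im(\z)\omega_\z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
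Part (1) is contained in Theorem \ref{thm:cont}. If $f$ is as in (a), then the left-hand side of \eqref{eqn:cond} is the sum of the residues of $fg\,dz$ on the compact Riemann surface $\Gamma\backslash\HH^*$. Here we use that $g$ is a cusp form if $\kappa\leq1$, and that constant terms belong to the principal part if $\kappa>1$. Thus (a) implies (b). If (b) holds, then Proposition \ref{prop:pair} with $g=\xi_\kappa F\in\mathcal A_{2-\kappa}$ gives $\xi_\kappa F=0$, which is (c). Finally, (c) implies (a) by part (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ML}]
Form $F$ from the principal parts of $f$. By Theorem \ref{thm:main}, $F$ is meromorphic and $g:=f-F$ is a holomorphic form. By Theorem \ref{thm:conv}, $F_R\to F$ for the centers in question. Let
$$
J_R(z,\zeta):=\sum_{\operatorname{dist}(\tau,z_0)\leq R}\Res_{w=\tau}\frac{f(w)}{z-w}\left(\frac{z-\overline\zeta}{w-\overline\zeta}\right)^{1-\kappa},
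$$
where $\tau$ runs through the poles of $f$. The substitution $w\mapsto X_{z_0}(w)$ shows that $(z-\overline{z_0})^\kappa J_R(z,z_0)$ is the sum of $[f^*]_p(X)$ over $|p|\leq\tanh(R/2)$. We must therefore prove that $J_R(z,z_0)\to F(z)$.

We first show that $J_R(z,z)=F_R(z)$. With $V:=X_\tau(z)$ and $Y:=X_\tau(w)$, a term $e^\tau_{\kappa,n}$ of the principal part of $f$ at $\tau$ contributes
$$
(z-\overline\tau)^{-\kappa}\Res_{Y=0}\frac{Y^n}{V-Y}\left(\frac{1-|V|^2}{1-\overline VY}\right)^{1-\kappa}=e^\tau_{\kappa,n}(z)\cdot(1-v)^{1-\kappa}\sum_{j=0}^{|n|-1}\binom{j-\kappa}jv^j,\qquad v:=|V|^2.
$$
The factor multiplying $e^\tau_{\kappa,n}$ is $1$ at $v=0$ and $0$ at $v=1$, and its derivative is a constant multiple of $(1-v)^{-\kappa}v^{|n|-1}$. It thus equals $W$, and the contribution is $\varphi^\tau_n(z)$. For $\tau=M^{-1}\z$, the functions $e^\z_{\kappa,n}|_\kappa M$ and $\varphi^\z_n|_\kappa M$ are the same constant multiple of $e^\tau_{\kappa,n}$ and $\varphi_n^\tau$, respectively. Hence $J_R(z,z)=F_R(z)$.

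Next, differentiating gives
$$
\frac{\partial J_R}{\partial\overline\zeta}(z,\zeta)=\left(z-\overline\zeta\right)^{-\kappa}\gamma_R(\zeta),\qquad\gamma_R(\zeta):=(1-\kappa)\sum_{\operatorname{dist}(\tau,z_0)\leq R}\Res_{w=\tau}f(w)\left(w-\overline\zeta\right)^{\kappa-2}.
$$
The function $\gamma_R$ is antiholomorphic on $\HH$, and $\gamma_R(z)=(2iy)^\kappa\partial F_R/\partial\overline z$. As $F_R\to F$ and $F$ is meromorphic, the mean value property shows that $\gamma_R\to0$ locally uniformly away from the poles. By the maximum principle, this holds on all of $\HH$. Therefore
$$
F_R(z)-J_R(z,z_0)=\int_{z_0}^z\left(z-\overline\zeta\right)^{-\kappa}\gamma_R(\zeta)\,d\overline\zeta\longrightarrow0
$$
locally uniformly, as required.
\end{proof}

\end{document}
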